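\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Szeg\H{o} projectors, functional calculus and symplectic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Guillemin and Lerman proved that the pseudodifferential operators
commuting with the Szeg\H{o} projector of a circle action quantize the
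symplectic cut. We give a short proof which works directly on the given
manifold. Operators with prescribed symbols are obtained as smooth
functions of finitely many operators that visibly commute with the
projector.

\section*{Introduction}

A unitary representation of the circle on $L^2(X)$ has a Szeg\H{o}
projector $\Pi$, which keeps the nonnegative weights and discards the
others. Its classical counterpart is Lerman's symplectic cut \cite{Le}.
Given a circle action with moment map $\Phi$, one keeps the region
$\Phi\geq 0$ and shrinks each orbit in $\Phi^{-1}(0)$ to a point.
Suppose that the representation quantizes an action on the punctured
cotangent bundle of $X$, and let $\Psi_+$ be the commutant of $\Pi$ in
the algebra of classical pseudodifferential operators. The main theorem
of Guillemin and Lerman \cite{GL} says that
\begin{quote}
\emph{the algebra $\Pi\Psi_+\Pi$ has a symbol calculus whose symbols
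are exactly the smooth homogeneous functions on the cut.}
\end{quote}
The cut has two natural smooth structures, and there is a version of the
theorem for each. We state both in \S\ref{sec:cuts} and prove them
together.

The proof in \cite{GL} passes through model spaces. The commutant is
computed first on $S^1$ and then on $\RR^n\times S^1$. There a symbol is
quantized one Fourier mode at a time, the resulting operators are summed
with shrinking cutoffs, and a flat error is corrected separately. An
equivariant Darboux theorem and Fourier integral operators then carry
the result to $X$. We know of no other proof. The closest later work is
that of Hern\'andez-Due\~nas and Uribe \cite{HU}, who build a
semiclassical calculus containing such projectors, also starting from a
microlocal model. The link between projectors and cuts appears earlier
in the work of Bojowald and Strobl \cite{BS}.

We replace these steps by two observations. The first is that the
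commutant is closed under smooth functions of several, not necessarily
commuting, self-adjoint operators. Near the cut locus every symbol on
the cut is a smooth function of invariant functions and of \emph{one}
further complex function, and this function is quantized by a one-line
formula. So all the Fourier modes are quantized at once, and the
operator obtained commutes with $\Pi$ exactly. The second observation
concerns the generator $P$ of the representation: an operator which
kills the $j$th eigenspace of $P$ is divisible by $P-j$ modulo smoothing
operators. This shows that no other symbols occur. The only microlocal
tools needed for either step are the ordinary pseudodifferential
calculus and Egorov's theorem.

Several ingredients are borrowed. The commutator formula
\eqref{eq:comm}, the raising operator \eqref{eq:raise} and the use of
Taylor series in Lemma~\ref{lem:fun} have their prototypes in
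\cite[\S\S2--3]{GL}. Defining functions of noncommuting operators by a
Fourier integral is classical \cite{T1,An}, and so is applying such
integrals to pseudodifferential operators \cite[Chapter~XII]{T2}. We
prove the version that we need, and we assume no result of \cite{GL}.

Section~\ref{sec:cuts} contains the statements and a description of the
functions on the cut. The division argument is in \S\ref{sec:modes} and
the construction of operators in \S\ref{sec:calc}. They are combined in
\S\ref{sec:symbol}. In \S\ref{sec:form}, on which nothing else depends,
we verify the accompanying assertion of \cite{GL} that $\Pi$ is of
Melrose--Uhlmann type.

\section{The two cuts and their smooth functions}\label{sec:cuts}

Let $X$ be a compact manifold of dimension $n+1\geq2$, and let
$M=T^*X\smallsetminus 0$. We write $\Psi^m$, $m\in\ZZ$, for the
classical pseudodifferential operators of order $m$ on $X$, and $\sigma$
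for the principal symbol. Let $\tau_t$, $t\in\RR/2\pi\ZZ$, be an action
on $M$ preserving the canonical one-form, with homogeneous moment map
$\Phi$. We assume that the action is free on $Z=\Phi^{-1}(0)$. Let
$U(t)$ be a unitary representation of the circle by a smooth family of
Fourier integral operators quantizing $\tau$. In terms of its generator,
\[
 U(t)=e^{itP},\qquad P=P^*\in\Psi^1,\qquad \sigma(P)=\Phi,\qquad
 U(2\pi)=I .
\]
Let $E_j$ be the orthogonal projection onto $\ker(P-j)$, $j\in\ZZ$.

The cut $M_+$ is the symplectic quotient of
$\{(\rho,z)\in M\times\CC:\Phi(\rho)=|z|^2\}$ by the action
$(\tau_t\rho,e^{it}z)$. The orbifold $M_{++}$ is defined in the same
way, with $\CC/\{\pm1\}$ in place of $\CC$ and $e^{it/2}$ in place of
$e^{it}$. In both cases $\rho\mapsto[\rho,\sqrt{\Phi(\rho)}]$ maps
$\{\Phi\geq0\}$ onto the cut, and embeds $\{\Phi>0\}$ symplectically as
a dense open set. We use this map to regard functions on the cut as
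functions on $\{\Phi\geq0\}$.

To treat both versions at once, fix $q\in\{1,2\}$ and put
\[
 \Pi=\sum_{j\geq0}E_{qj},\qquad
 \Psi^m_+=\{A\in\Psi^m:[A,\Pi]=[A,U(2\pi/q)]=0\},\qquad
 \cA^m=\Pi\Psi^m_+\Pi .
\]
For $q=1$ let $\cO^m$ be the space of smooth functions on $M_{++}$ which
are homogeneous of degree $m$. For $q=2$ let it be the space of even,
that is $\tau_\pi$-invariant, smooth functions on $M_+$ which are
homogeneous of degree $m$. When $q=2$ it is understood that $\tau_\pi$
is not the identity on any component of $M$.\footnote{This is automatic
for a component that meets $Z$. Without it, $\Pi$ could vanish although
$\Phi>0$ everywhere.}

\begin{theorema}\label{th:main}
For $q=1$ and for $q=2$ the following hold.
\begin{enumerate}
\item The rule $\sigma(\Pi A\Pi)=\sigma(A)|_{\Phi\geq0}$,
$A\in\Psi^m_+$, is well defined and gives an exact sequence
\[
 0\longrightarrow\cA^{m-1}\longrightarrow\cA^m
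 \overset{\sigma}{\longrightarrow}\cO^m\longrightarrow0 .
\]
\item For $A\in\cA^m$ and $B\in\cA^{m'}$ one has
$\sigma(AB)=\sigma(A)\sigma(B)$ and
$\sigma(A^*)=\overline{\sigma(A)}$. The commutator $[A,B]$ lies in
$\cA^{m+m'-1}$ and has symbol $-i\{\sigma(A),\sigma(B)\}$.
\item If $A\in\cA^m$ has nowhere vanishing symbol, there is a
$B\in\cA^{-m}$ for which $AB-\Pi$ and $BA-\Pi$ are smoothing.
\end{enumerate}
\end{theorema}

Let $U_0(t)$ act on $L^2(\RR^n\times S^1)$ by translation in the angle,
and let $\Pi_0$ be the projector formed from $U_0$ as $\Pi$ is from $U$.
It is the standard Szeg\H{o} projector if $q=1$, and its even part if
$q=2$.

\begin{theorema}\label{th:MU}
The projector $\Pi$ is of Melrose--Uhlmann type. More precisely, for
each free orbit, in particular each orbit in $Z$, there is a Fourier
integral operator $\cF:L^2(X)\to L^2(\RR^n\times S^1)$ which is
microlocally unitary near the orbit and satisfies $\cF\Pi=\Pi_0\cF$.
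\end{theorema}

Together these are Theorems~1 ($q=2$) and~2 ($q=1$) of \cite{GL}, with
the word ``quantizes'' spelled out as in Theorems~5.1--5.3, 5.6 and~5.7
there. (The residue trace and the Weyl law, for which \cite{GL} refers
to other papers, will not be discussed.)

We begin on the classical side. Fix a positive invariant function $r$ on
$M$, homogeneous of degree one, by averaging a Riemannian norm. We
identify functions of degree zero with functions on the compact manifold
$Y=\{r=1\}$, and put $s=\Phi/r$. Along $Z$ the form $d\Phi$ is nonzero,
by freeness, and it annihilates the radial direction. So $0$ is a
regular value of $s$ on $Y$. Hence each orbit in $Y\cap Z$ has an
invariant neighborhood in $Y$ with coordinates
$(s,y,\theta)\in\RR\times\RR^{2n-1}\times S^1$ in which $\tau_t$ is
$\theta\mapsto\theta+t$. We call such a neighborhood a \emph{tube}.

Taking the slice $\theta=0$ in the definition of the cut, we find that
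the cut has local coordinates $(r,y,\zeta)$, where
\[
 \zeta=\bar z/\sqrt r=\sqrt s\,e^{iq\theta/2}
\]
is defined up to sign if $q=1$. Thus $\cO^m=r^m\cO^0$. For both values
of $q$, the space $\cO^0$ consists of the $\tau_{2\pi/q}$-invariant
functions on $\{s\geq0\}$ which are smooth for $s>0$ and which, in each
tube, are smooth in $(y,\zeta)$ and even in $\zeta$.

A function $a$ has \emph{weight} $k$ if $a\circ\tau_t=e^{ikt}a$. For
general $a$ we write $a_k$ for its Fourier component of weight $k$. Let
\[
 \cS=\{a\in C^\infty(Y):\ a\circ\tau_{2\pi/q}=a,\quad
 a_{qk}=O(|s|^{|k|})\text{ for every }k\in\ZZ\}.
\]
For $\tau_{2\pi/q}$-invariant $a$, the last condition says that in each
tube the Taylor series of $a$ at $s=0$ has the form
\begin{equation}\label{eq:taylor}
 \sum_{j\geq0}\ \sum_{|k|\leq j}c_{jk}(y)\,s^je^{iqk\theta}.
\end{equation}

\begin{lemma}\label{lem:fun}
\textup{(a)} Let $a\in\cS$. Each orbit in $Y\cap Z$ has a tube on which
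\[
 a=F(s,y,se^{iq\theta}),\qquad
 F\in C_c^\infty(\RR\times\RR^{2n-1}\times\CC).
\]
If $a$ vanishes for $s\geq0$, then $F$ can be chosen to vanish for
$s\geq0$.

\textup{(b)} Restriction to $\{s\geq0\}$ maps $\cS$ onto $\cO^0$.
\end{lemma}

\begin{proof}
(a) For $|k|\leq j$ the function $s^je^{iqk\theta}$ is a monomial of
degree $j$ in $s$, $w=se^{iq\theta}$ and $\bar w$. By Borel's lemma
there is a smooth $F_0(s,y,w)$ such that $a-F_0(s,y,se^{iq\theta})$ is
flat at $s=0$. If $a$ vanishes for $s\geq0$, take $F_0=0$. Write the
flat difference as $\beta(s,y,e^{iq\theta})$, and extend $\beta$ to all
$u\in\CC$ as $\chi(|u|)\beta(s,y,u/|u|)$, where
$\chi\in C_c^\infty(0,\infty)$ and $\chi(1)=1$. The function
$\beta(s,y,w/s)$ extends smoothly by zero to $s=0$, since each
derivative costs only a finite power of $1/s$. Put
$F=F_0+\beta(s,y,w/s)$, shrink the tube, and multiply $F$ by a cutoff.

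(b) Since $s=|\zeta|^2$ and $w=\zeta^2$, part (a) shows that the
restrictions lie in $\cO^0$. Conversely, let $f(y,\zeta)$ be smooth and
even in $\zeta$. Then $f(y,ve^{iq\theta/2})$ is smooth and even in
$v\in\RR$. It is therefore smooth in $(s,y,\theta)$ for $s=v^2\geq0$,
because $\partial_s=(2v)^{-1}\partial_v$ preserves smooth even functions
(cf.\ \cite{Wh}). Its Taylor series has the form \eqref{eq:taylor},
because the even monomials are
$\zeta^{j+k}\bar\zeta^{j-k}=s^je^{iqk\theta}$, $|k|\leq j$. So an
element of $\cO^0$ is smooth up to the boundary of $\{s\geq0\}$, and any
smooth extension of it to $Y$, averaged with its translate by
$\tau_{2\pi/q}$, lies in $\cS$.
\end{proof}

In the next two sections we show that $\sigma(\Psi^0_+)=\cS$.

\section{The Fourier modes of a commuting operator}\label{sec:modes}

We use Egorov's theorem in the following form
\cite[Chapters~IV and~VIII]{T2}. A symmetric $G\in\Psi^1$ is essentially
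self-adjoint on $C^\infty(X)$, and $e^{itG}$ preserves $C^\infty(X)$.
For $A\in\Psi^m$ the operators $e^{itG}Ae^{-itG}$ form a smooth family
in $\Psi^m$, whose symbols are the pullbacks of $\sigma(A)$ by the
Hamiltonian flow of $\sigma(G)$.

In particular each $A\in\Psi^m$ has Fourier modes
\[
 A_k=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\,U(t)AU(-t)\,dt\in\Psi^m,
 \qquad \sigma(A_k)=\sigma(A)_k .
\]
We say that $A$ has weight $k$ if $A=A_k$. Every symbol of weight $k$ is
thus the symbol of an operator of weight $k$. The definition gives
$A_kE_j=E_{j+k}AE_j=E_{j+k}A_k$, and so
\begin{equation}\label{eq:comm}
 [\Pi,A_{qk}]=A_{qk}\,(E_{-q}+E_{-2q}+\dots+E_{-kq}),\qquad k\geq1 .
\end{equation}

Let $\Lambda$ be the mode of weight zero of $(1+\Delta)^{1/2}$, where
$\Delta\geq0$ is the Laplacian of the metric used to define $r$. It is
elliptic with symbol $r$, it is invertible because $\Lambda\geq1$, and
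it commutes with $U(t)$. Hence $\Psi^m_+=\Lambda^m\Psi^0_+$. It also
follows that the spectral projections of $P$ are bounded on every
Sobolev space $H^l$, so their products with smoothing operators are
smoothing.

\begin{lemma}\label{lem:vanish}
If $A\in\Psi^m$ and $AE_j$ is smoothing for some $j$, then $\sigma(A)$
vanishes on $Z$.
\end{lemma}

\begin{proof}
Suppose that $a=\sigma(A)$ is nonzero at $\rho\in Z$. Let
$\Pi'=\sum_{l>j}E_l$. We will construct a unitary group which commutes
with $\Pi'$ although its classical flow crosses $Z$.

The orbit of $\rho$ is free, so there is a function $e$ of weight one
and degree $1-2m$ with $e(\rho)\neq0$. Take $C\in\Psi^{1-m}$ with symbol
$e\bar a$. The operator $B=(CA)_1\in\Psi^1$ has symbol $e\,(|a|^2)_0$,
which we make equal to $-i$ at $\rho$ by scaling $e$. The commutator
\[
 [\Pi',B]=BE_j=E_{j+1}CAE_j
\]
is smoothing. Replacing $B$ by $B-BE_j$, we may assume that it is zero.
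Then $G=B+B^*$ commutes with $\Pi'$, and so does $e^{itG}$.

Since $\sigma(G)(\tau_t\rho)=2\sin t$, we have
$\{\Phi,\sigma(G)\}(\rho)\neq0$. So the trajectory of $\sigma(G)$
through $\rho$ crosses $Z$ transversally. By Egorov's theorem there are
a point $\rho'=(x_0,\xi_0)$ and a time $t$ such that
$P'=e^{itG}Pe^{-itG}$ satisfies
\[
 \sigma(P)(\rho')<0<\sigma(P')(\rho').
\]
Take the usual wave packets
$u_\lambda=c_\lambda\chi(\sqrt\lambda(x-x_0))e^{i\lambda x\cdot\xi_0}$,
with $\chi\in C_c^\infty$ and $\|u_\lambda\|=1$. For every $Q\in\Psi^1$,
\[
 \|(\lambda^{-1}Q-\sigma(Q)(\rho'))u_\lambda\|\to0
 \qquad(\lambda\to\infty).
\]
Both $P-j$ and $P'-j$ commute with $\Pi'$, are positive on its range,
and are nonpositive on its kernel. Hence $Q=P-j$ gives
$\Pi'u_\lambda\to0$, while $Q=P'-j$ gives $(I-\Pi')u_\lambda\to0$. This
contradicts $\|u_\lambda\|=1$.
\end{proof}

\begin{proposition}\label{prop:nec}
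If $A\in\Psi^0_+$, then $\sigma(A)\in\cS$.
\end{proposition}

\begin{proof}
We claim that if $Q\in\Psi^m$ and $QE_j$ is smoothing for $k$ distinct
values of $j$, then $\Phi^k$ divides $\sigma(Q)$. Fix one such $j$. By
Lemma~\ref{lem:vanish}, $\Phi$ divides $\sigma(Q)$, so
$Q=B'(P-j)+Q'$ with $B',Q'\in\Psi^{m-1}$. As $Q'E_j=QE_j$, the same step
applies to $Q'$. Repeating it and summing asymptotically gives
\[
 Q=B(P-j)+R,\qquad B\in\Psi^{m-1},\quad R\text{ smoothing}.
\]
For each of the other $k-1$ values $j'$, the operator
$(j'-j)BE_{j'}=(Q-R)E_{j'}$ is smoothing. The claim follows by induction
on $k$.

Since $A$ and $U(t)$ commute with $\Pi$, so does every mode of $A$. For
$k\geq1$, formula \eqref{eq:comm} then gives $A_{qk}E_j=0$ for
$j=-q,\dots,-kq$. So $\Phi^k$ divides $\sigma(A)_{qk}$. The negative
modes are handled by passing to $A^*$. Finally $\sigma(A)$ is
$\tau_{2\pi/q}$-invariant because $A$ commutes with $U(2\pi/q)$.
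\end{proof}

\section{Smooth functions of several operators}\label{sec:calc}

For bounded self-adjoint operators $G_1,\dots,G_N$ and
$F\in C_c^\infty(\RR^N)$ put
\begin{equation}\label{eq:calc}
 F(G_1,\dots,G_N)=(2\pi)^{-N}\int_{\RR^N}\hat F(t)\,
 e^{it_1G_1}\cdots e^{it_NG_N}\,dt .
\end{equation}
This operator commutes with every bounded operator that commutes with
all the $G_i$. For $N=1$ it is the operator given by the spectral
theorem.

\begin{lemma}\label{lem:calc}
If the $G_i$ lie in $\Psi^0$ and have symbols $g_i$, then
$F(G_1,\dots,G_N)$ lies in $\Psi^0$ and has symbol $F(g_1,\dots,g_N)$.
\end{lemma}

\begin{proof}
Fix a continuous linear right inverse $\Op:C^\infty(Y)\to\Psi^0$ of
$\sigma$ with $\Op(1)=I$. Recall that $A\in\Psi^0$ if and only if there
are $b_j\in C^\infty(Y)$, necessarily unique, such that
$A-\sum_{0\leq j<L}\Op(b_j)\Lambda^{-j}$ is bounded from $H^l$ to
$H^{l+L}$ for all integers $l$ and $L\geq0$. The norms of these
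remainders and the $C^k$ norms of the $b_j$ define the Fr\'echet
topology of $\Psi^0$. Call a family in a Fr\'echet space \emph{tempered}
if it is continuous in $t$ and each seminorm grows at most polynomially.
Composition is continuous on $\Psi^0$ and $\hat F$ decreases rapidly. So
it is enough to show, for self-adjoint $G\in\Psi^0$ with symbol $g$,
that $\Gamma(t)=e^{itG}$ is tempered in $\Psi^0$ and has symbol
$e^{itg}$.

The family $V(t)=\Op(e^{itg})$ is tempered in $\Psi^0$, and $R=V'-iGV$
is tempered in $\Psi^{-1}$. Duhamel's formula reads
\[
 \Gamma=V-\Gamma*R,\qquad
 (\Gamma*R)(t)=\int_0^t\Gamma(t-u)R(u)\,du .
\]
Now $\Gamma$ is unitary on $H^0$, and $R$ gains one derivative. So the
formula shows, by downward induction, that $\Gamma$ is tempered as a
family of operators on $H^l$ for $l\leq0$. By duality the same holds for
all $l$. Iterating the formula gives
\[
 \Gamma=\sum_{0\leq j<L}(-1)^j\,V*R^{*j}+(-1)^L\,\Gamma*R^{*L}.
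\]
The $j$th term is tempered in $\Psi^{-j}$, and the last term is tempered
as a family of operators $H^l\to H^{l+L}$. Since $l$ and $L$ are
arbitrary, $\Gamma$ is tempered in $\Psi^0$ and has the same symbol
as~$V$.
\end{proof}

The operator $S=\Lambda^{-1}P\in\Psi^0$ is self-adjoint, has weight
zero, and has symbol $s$. On the range of $E_j$ it equals
$j\Lambda^{-1}$, which has the sign of $j$. Put
$J=\sum_{j\in\ZZ}E_{qj}=\frac12(I+U(2\pi/q))$. Then, for
$f\in C_c^\infty(\RR)$,
\begin{equation}\label{eq:sign}
 \Pi f(S)=f(S)\Pi=
 \begin{cases}
  0&\text{if $f=0$ on $[0,\infty)$},\\
  Jf(S)&\text{if $f=0$ on $(-\infty,0]$}.
 \end{cases}
\end{equation}
Moreover, if $B\in\Psi^0$ has weight $q$, then $SB\in\Psi^0_+$, since by
\eqref{eq:comm}
\begin{equation}\label{eq:raise}
 [\Pi,SB]=SBE_{-q}=SE_0B=0 .
\end{equation}

\begin{proposition}\label{prop:suff}
Every $a\in\cS$ is the symbol of some $A\in\Psi^0_+$. If $a$ vanishes
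for $s\geq0$, then $A$ can be chosen with $\Pi A=0$.
\end{proposition}

\begin{proof}
Cover $Y$ by $\{s>0\}$, $\{s<0\}$ and finitely many tubes as in
Lemma~\ref{lem:fun}(a). It suffices to treat $\kappa a$ for each member
$\kappa$ of an invariant partition of unity subordinate to this cover.

Suppose that $\kappa$ is supported in $\{\pm s>0\}$. Take
$f\in C_c^\infty(\RR)$, supported in the corresponding open half-line,
with $f(s)=1$ on the support of $\kappa$. By averaging, take
$Q\in\Psi^0$ with symbol $\kappa a$ which commutes with $U(2\pi/q)$, and
hence with $J$; take $Q=0$ if $\kappa a=0$. By \eqref{eq:sign}, the
operator $A=f(S)Qf(S)$ satisfies both assertions.

Suppose that $\kappa$ is supported in a tube on which
$a=F(s,y,se^{iq\theta})$. Choose self-adjoint $T_i\in\Psi^0$ of weight
zero, and $B\in\Psi^0$ of weight $q$, whose symbols agree with $y_i$ and
$e^{iq\theta}$ on the support of $\kappa$. Choose $K\in\Psi^0$ of weight
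zero with symbol $\kappa$. Put
\[
 A=K\,F\bigl(S,T_1,\dots,T_{2n-1},\Re(SB),\Im(SB)\bigr),
\]
where $\Re W=(W+W^*)/2$ and $\Im W=(W-W^*)/2i$. All the operators on the
right lie in $\Psi^0_+$. By Lemma~\ref{lem:calc} so does $A$, and
$\sigma(A)=\kappa a$.

If $a$ vanishes for $s\geq0$, choose $F$ to vanish there too, and
integrate first in $t_1$ in \eqref{eq:calc}. For each $(t_2,\dots,t_N)$
this produces a left factor $f(S)$ with $f=0$ on $[0,\infty)$. Hence
$\Pi A=0$ by \eqref{eq:sign}.
\end{proof}

\section{The symbol calculus on the cut}\label{sec:symbol}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In (a) and (c) we may take $m=0$, after multiplying by $\Lambda^{-m}$.
Note that $\Pi A\Pi=\Pi A$ for $A\in\Psi^m_+$.

(a) To see that the symbol is well defined, let $A\in\Psi^0_+$ satisfy
$\Pi A=0$. Put $T=f(S)A$ with $f\in C_c^\infty(0,\infty)$. Then $JT=0$
by \eqref{eq:sign}. If $q=1$, this says that $T=0$. If $q=2$, it says
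that $U(\pi)T=-T$, so $T^*CT=T^*U(\pi)CU(-\pi)T$ for all $C\in\Psi^0$.
Taking symbols, $|\sigma(T)|^2(c-c\circ\tau_\pi)=0$ for all
$c\in C^\infty(Y)$. Thus $\sigma(T)$ vanishes off the fixed set of the
involution $\tau_\pi$, which is nowhere dense. In both cases
$f(s)\sigma(A)=0$ for every $f$, and so $\sigma(A)=0$ on $\{s\geq0\}$.

Propositions~\ref{prop:nec} and~\ref{prop:suff} give
$\sigma(\Psi^0_+)=\cS$. By Lemma~\ref{lem:fun}(b) it follows that
$\sigma(\cA^0)=\cO^0$. The kernel clearly contains $\cA^{-1}$.
Conversely, suppose that $A\in\Psi^0_+$ and $\sigma(A)=0$ on
$\{s\geq0\}$. Proposition~\ref{prop:suff} gives $A'\in\Psi^0_+$ with the
same symbol as $A$ on all of $Y$ and with $\Pi A'=0$. Then
$\Pi A=\Pi(A-A')\in\cA^{-1}$.

(b) The map $A\mapsto\Pi A$ respects products and adjoints on $\Psi_+$.
So on $\{\Phi>0\}$ the formulas are those of the ordinary calculus, and
they extend to the cut by continuity.

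(c) Write $A=\Pi Q$ with $Q\in\Psi^0_+$. Choose a nonnegative
$f\in C_c^\infty(\RR)$ which vanishes on $[0,\infty)$ and is positive at
all negative values of $s$. Then $T=Q^*Q+f(S)\in\Psi^0_+$ is
self-adjoint and elliptic on all of $M$. The orthogonal projection $R$
onto its kernel is smoothing, and $(T+R)^{-1}\in\Psi^0$. Both are
functions of $T$, so both lie in $\Psi^0_+$. By \eqref{eq:sign}, the
operator $B=\Pi(T+R)^{-1}Q^*$ satisfies $BA=\Pi-\Pi R$. The same
argument applied to $A^*$ gives a right parametrix for $A$. As usual the
two parametrices agree modulo smoothing operators.
\end{proof}

\section{The local form of the projector}\label{sec:form}

Theorem~\ref{th:MU} expresses the sense in which \cite{GL} places $\Pi$
in the class of operators introduced in \cite{MU}. For its proof we use
the ordinary homogeneous Darboux theorem \cite[Theorem~21.1.9]{Ho}: a
real function of degree one, whose Hamiltonian field at a point is
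linearly independent of the radial field, is one of the momenta in a
system of homogeneous symplectic coordinates near that point. The
averaging step below follows \cite[\S4]{GL}.

\begin{proof}[Proof of Theorem~\ref{th:MU}]
Let $\rho$ lie on the orbit. The Hamiltonian field of $\Phi$ at $\rho$
is nonzero and annihilates $r$, so it is independent of the radial
field. Choose homogeneous symplectic coordinates $(x,\theta,\xi,\Phi)$
near $\rho$ with $\theta(\rho)=0$. In these coordinates $\tau_t$ is
translation in $\theta$ for small $t$. Since the orbit is free, a small
conic piece of $\{\theta=0\}$ is a slice for the action. The coordinates
therefore extend by equivariance to a homogeneous canonical
transformation $\gamma$ from an invariant conic neighborhood of the
orbit onto an open cone in $T^*(\RR^n\times S^1)\smallsetminus0$.

Let $\cF_0$ be a Fourier integral operator of order zero associated with
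$\gamma$, with compactly supported kernel, and elliptic at $\rho$. Let
$C\in\Psi^0$ have symbol $c\geq0$ with $c(\rho)>0$. The operator
\[
 \cF_1=\int_0^{2\pi}U_0(t)\,\cF_0C\,U(-t)\,dt
\]
is again associated with $\gamma$, and it intertwines $U$ and $U_0$. Its
symbol at $\rho$ is $\int c(\tau_t\rho)e(t)\,dt$, where $e(t)$ is the
symbol of $U_0(t)\cF_0U(-t)$ at $\rho$. Since $e$ is continuous and
$e(0)\neq0$, the integral is nonzero if $c$ is supported in a small
enough cone about $\rho$. Then $T=\cF_1^*\cF_1\in\Psi^0$ has weight
zero, and its symbol equals a constant $\mu>0$ on the orbit.

Take a real $f\in C_c^\infty(\RR)$ with $f(v)=v^{-1/2}$ near $\mu$, and
put $\cF=\cF_1f(T)$. If $h$ is a bump function supported close enough to
$\mu$, with $h(\mu)=1$, then $(\cF^*\cF-I)h(T)=0$. By
Lemma~\ref{lem:calc}, $h(T)$ is elliptic along the orbit, so
$\cF^*\cF=I$ microlocally near the orbit. Since $\cF$ is elliptic there,
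$\cF\cF^*=I$ microlocally near its image. Finally $\cF$ intertwines $U$
and $U_0$, and therefore $\cF\Pi=\Pi_0\cF$.
\end{proof}

\begin{thebibliography}{MU}

\bibitem[An]{An} R. F. V. Anderson, \emph{The Weyl functional calculus},
J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem[BS]{BS} M. Bojowald and T. Strobl, \emph{Symplectic cuts and
projection quantization}, arXiv:quant-ph/9912048.

\bibitem[GL]{GL} V. Guillemin and E. Lerman, \emph{Melrose--Uhlmann
projectors, the metaplectic representation and symplectic cuts},
J. Differential Geom. \textbf{61} (2002), 365--396;
arXiv:math/0302150.

\bibitem[HU]{HU} G. Hern\'andez-Due\~nas and A. Uribe, \emph{Algebras of
semiclassical pseudodifferential operators associated with Zoll-type
domains in cotangent bundles}, J. Funct. Anal. \textbf{268} (2015),
1755--1807.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

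\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
\textbf{2} (1995), 247--258.

\bibitem[MU]{MU} R. B. Melrose and G. A. Uhlmann, \emph{Lagrangian
intersection and the Cauchy problem}, Comm. Pure Appl. Math.
\textbf{32} (1979), 483--519.

\bibitem[T1]{T1} M. E. Taylor, \emph{Functions of several self-adjoint
operators}, Proc. Amer. Math. Soc. \textbf{19} (1968), 91--98.

\bibitem[T2]{T2} M. E. Taylor, \emph{Pseudodifferential Operators},
Princeton University Press, 1981.

\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable even functions}, Duke
Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
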